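\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{\bf Leafwise Holomorphic Functions\\ and Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\em Mathematical Subject Classification}: Primary 37C85; Secondary 32M15, 22E40}
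\footnotetext{{\em Key words and phrases}: foliated bundles, leafwise holomorphic functions, period maps.}

\begin{abstract}
We describe all continuous leafwise holomorphic functions on a foliated bundle over a compact K\"ahler manifold, when the fiber is any compact space and the structure group is a Lie group with finitely many components. All of them are pulled back from a bounded symmetric domain by one equivariant holomorphic map, which does not depend on the fiber. For these bundles this gives the characterization of holomorphically plain foliations that Feres and Zeghib asked for.
\end{abstract}

\section{Introduction and Statement of Results}

Let $(M,\mathcal{F})$ be a compact foliated space whose leaves are complex manifolds. Feres and Zeghib \cite{fz} call $\mathcal{F}$ {\em holomorphically plain} if every continuous function on $M$ that is holomorphic along the leaves is constant along them. They proved that $\mathcal{F}$ is plain if it has codimension one, or if each leaf closure contains only countably many minimal sets, and they treated several classes of foliated bundles. They also found a real analytic foliation that is not plain. It is a bundle over a compact Riemann surface, with structure group $SU(1,1)$, whose monodromy uniformizes the base. Their paper ends with the problem of characterizing the plain foliated bundles over a compact Riemann surface, and of deciding how common they are.

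We address this problem for all bundles whose structure group is a Lie group with finitely many components, over a compact K\"ahler manifold of any dimension. It turns out that the example of \cite{fz} is the model for all others. A function that is not leafwise constant can exist only if the monodromy has a Hodge theoretic factor of Hermitian type, and every such function is obtained from the period map of that factor.

Later work on the subject has mostly concerned leafwise harmonic functions; see \cite{fz2,dk,ffp}. The closest results that we know to ours are the sufficient conditions for plainness in \cite{fz}, which are stated in terms of the dynamics on the fiber. Here no assumption is made on that dynamics.

\subsection{Foliated Bundles and Period Maps}

Throughout, $S$ is a compact connected K\"ahler manifold, $\tilde S$ is its universal cover, and $\Gamma$ is the group of deck transformations, acting on the left. Let $\rho:\Gamma\to G$ be a homomorphism into a Lie group. A {\em compact $G$-space} is a compact Hausdorff space $X$ with a continuous action of $G$. We write $\gamma x$ for $\rho(\gamma)x$, and $M_\rho(X)=\Gamma\backslash(\tilde S\times X)$ for the associated foliated bundle. A {\em leafwise holomorphic function} on $M_\rho(X)$ is then a continuous function $f:\tilde S\times X\to\C$, holomorphic in the first variable, with $f(\gamma z,\gamma x)=f(z,x)$.

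Such functions can be produced as follows. Suppose that $G$ acts on a bounded symmetric domain $D$ and that $p:\tilde S\to D$ is holomorphic and equivariant. If $\Phi$ is a continuous $G$-invariant function on $D\times X$, holomorphic in the first variable, then $\Phi(p(z),x)$ is leafwise holomorphic. For instance, let $X_D$ be the space of holomorphic functions $\varphi$ on $D$ with $|\varphi|\le1$, with the topology of locally uniform convergence, and let $\Phi(w,\varphi)=\varphi(w)$. Then $M_\rho(X_D)$ is not plain unless $p$ is constant. For the unit disc, $X_D$ is the universal fiber of \cite[\S1.6]{fz}.

Our main result says that there is essentially no other construction.

\begin{theor}\label{main}
Let $G$ be a Lie group with finitely many components and $\rho:\Gamma\to G$ any homomorphism. There exist
\begin{enumerate}
\item a bounded symmetric domain $D$, possibly a point,
\item a closed subgroup $L\subset G$ containing $\rho(\Gamma)$, and a continuous homomorphism $L\to\Aut(D)$ whose image contains the identity component $\Aut(D)^0$,
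\item an equivariant holomorphic map $p:\tilde S\to D$, whose projection to each irreducible factor of $D$ is nonconstant,
\end{enumerate}
with the following property. For every compact $G$-space $X$, the formula
$$f(z,x)=\Phi(p(z),x)$$
is a bijection between the leafwise holomorphic functions $f$ on $M_\rho(X)$ and the continuous $L$-invariant functions $\Phi:D\times X\to\C$ that are holomorphic in the first variable. The function $f$ is leafwise constant if and only if $\Phi$ is independent of the first variable.
\end{theor}

Note that $f$ is only assumed to be invariant under the countable group $\Gamma$, while $\Phi$ is invariant under a group that is transitive on $D$. The condition on $\Phi$ involves neither $S$ nor $p$. So once $D$ and $L$ are known, the plainness of $M_\rho(X)$ is a property of the $L$-space $X$ alone.

\subsection{The Representations That Give Non-Plain Bundles}

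The next theorem applies, after passing to a finite cover of $S$, to every linear representation of $\Gamma$, with $G$ the identity component of its real Zariski closure.

\begin{theor}\label{char}
Suppose that $G$ is connected and that $\Ad\rho(\Gamma)$ and $\Ad(G)$ have the same real Zariski closure. The following are equivalent.
\begin{enumerate}
\item There is a compact $G$-space $X$ for which $M_\rho(X)$ is not plain.
\item There are an irreducible bounded symmetric domain $D$ of positive dimension, a continuous surjective homomorphism $G\to\Aut(D)^0$, and an equivariant holomorphic map $\tilde S\to D$.
\end{enumerate}
\end{theor}

Condition 2 says that a simple factor of $\rho$ is the monodromy of a variation of Hodge structure of Hermitian type, with period map $\tilde S\to D$ (cf.\ \cite{simpson}). It cannot hold if $G$ has no Hermitian simple quotient. So for a Zariski dense representation into $SL(n,\R)$ or $SO(n,1)^0$ with $n\ge3$, or into any connected solvable group, the bundle is plain whatever the fiber.

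In the setting of \cite[\S1.6]{fz} the exceptional representations can be listed.

\begin{coro}\label{psl}
Let $S$ be a compact Riemann surface of genus $g\ge2$ and let $\rho:\Gamma\to G=PSL(2,\R)$ be any homomorphism. Some bundle $M_\rho(X)$ fails to be plain if and only if $\rho$ is conjugate in $PGL(2,\R)$ to the holonomy of a conformal hyperbolic metric on $S$ branched along an effective divisor. Among discrete faithful representations, only the one that uniformizes $S$ has this property.
\end{coro}

Such a metric exists exactly when the divisor has degree $d<2g-2$, and it is then unique \cite{mcowen,troyanov}. The exceptional representations therefore depend on at most $4g-6$ real parameters, in a character variety of dimension $6g-6$ (see also \cite[\S10]{hitchin}). We also see that plainness is not determined by the transverse dynamics. The example of \cite{fz} becomes plain if one keeps the foliation and moves the complex structure of the base in Teichm\"uller space.

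\subsection{Fibers That Are Always Plain}

Theorem \ref{main} also gives criteria that hold for every monodromy.

\begin{coro}\label{lowdim}
Let $G$ have finitely many components. If all $G$-orbits in $X$ have dimension at most two, then $M_\rho(X)$ is plain for every $\rho$.
\end{coro}

The bound is sharp, since the fiber in the example of \cite{fz} is a $3$-manifold. The next corollary removes, over a K\"ahler base, the hypotheses of proximality, Zariski density and genericity from \cite[1.7--1.9]{fz}.

\begin{coro}\label{linear}
For every $\rho:\Gamma\to GL(n,\R)$, the foliated bundle whose fiber is the sphere of rays in $\R^n$ is plain. Hence so is every bundle with projective fiber associated to a real or complex linear representation.
\end{coro}

\subsection{Two Examples}

Neither hypothesis of Theorem \ref{main} can be dropped. Let $\mathbb{H}$ be the upper half-plane. An Inoue surface $\Gamma\backslash(\mathbb{H}\times\C)$ \cite{inoue} is not K\"ahler, and its fundamental group acts on $\mathbb{H}$ through the real affine group $G$. The bundle with fiber $X_{\mathbb{H}}$ is not plain. But $G$ is solvable, so the domain in the theorem could only be a point. Similarly, the universal bundle of \cite{fz} is not plain, and it can be regarded as having the discrete structure group $G=\Gamma$.

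On the other hand, if $G$ is connected, semisimple and without compact factors, and $\rho$ is Zariski dense as in Theorem \ref{char}, then our proofs of Theorems \ref{main} and \ref{char} work for every compact connected complex manifold $S$.

\subsection{The Method}

We study all fibers at once, through an algebra $\A$ of functions on $\tilde S\times G$. Continuity of $f$ becomes uniform continuity on $G$. Combined with the maximum principle, this forces the functions in $\A$ to satisfy some Cauchy--Riemann equations in the direction of $G$. These equations vary holomorphically with $z\in\tilde S$, and that makes derivatives along $G$ bounded by the uniform norm. As a uniform algebra has no bounded derivations, there must be more equations, enough to fill a parabolic subalgebra of $\g_\C$. This subalgebra, as a function of $z$, is the period map.

Several ingredients are borrowed. The use of uniformly continuous functions on $G$ goes back to Furstenberg's Poisson formula \cite{furstenberg}. The maximum principle at infinity is in the spirit of Lin \cite{lin}. Lemma \ref{regular} is an elementary case of the propagation of regularity along complex curves (cf.\ \cite{ht}), and Lemma \ref{distal} adapts the entropy criterion of \cite{kv}. We also use Mautner's argument and standard facts on real group orbits in flag manifolds \cite{wolf}.

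\section{Proofs}

\subsection{An Algebra of Functions on the Principal Bundle}

Let $G$ be a second countable Lie group with Lie algebra $\g$, and let $\rho:\Gamma\to G$ be a homomorphism. Fix a Euclidean norm on $\g$ and a compact set $S_0\subset\tilde S$ with $\Gamma S_0=\tilde S$. Denote by $\A=\A(G)$ the set of bounded functions $F:\tilde S\times G\to\C$, holomorphic in the first variable, such that
\begin{itemize}
\item[(a)] $F(\gamma z,\gamma g)=F(z,g)$ for all $\gamma\in\Gamma$;
\item[(b)] for each $z$, $\sup_{g\in G}|F(z,ug)-F(z,g)|\to0$ as $u\to e$.
\end{itemize}
These functions are continuous, by (b) and Cauchy's estimates. They form a Banach algebra under the supremum norm, and $\|F\|$ is already the supremum of $|F|$ on $S_0\times G$. If $f$ is leafwise holomorphic on $M_\rho(X)$ and $x\in X$, then $F_x(z,g)=f(z,gx)$ belongs to $\A$. Property (b) comes from the compactness of $X$.

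The group $G$ acts on $\A$ by the isometries $R_hF(z,g)=F(z,gh)$. Let $\A^\infty$ be the invariant subalgebra of those $F$ for which $h\mapsto R_hF$ is a smooth map $G\to\A$. Its elements are smooth on $\tilde S\times G$. It contains $\int_GF(z,gh)\psi(h)\,dh$ for all $F\in\A$ and $\psi\in C_c^\infty(G)$. So every element of $\A$ is a bounded pointwise limit of elements of $\A^\infty$.

For $Y\in\g$ and $F\in\A^\infty$ put
$$Y^rF(z,g)=\tfrac{d}{dt}\big|_0F(z,g\exp tY),\qquad Y^\ell F(z,g)=\tfrac{d}{dt}\big|_0F(z,\exp(tY)g),$$
and extend these definitions linearly to $Y\in\g_\C$. Then $Y^r$ is a derivation of $\A^\infty$, and
\begin{equation}\label{lr}
Y^\ell F(z,g)=(\Ad(g)^{-1}Y)^rF(z,g)=Y^r(R_gF)(z,e).
\end{equation}
The main object of the proof is
\begin{align*}
\q_z&=\{Y\in\g_\C: Y^\ell F(z,\cdot)\equiv0\text{ for all }F\in\A^\infty\}\\
&=\{Y\in\g_\C: Y^rF(z,e)=0\text{ for all }F\in\A^\infty\}.
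\end{align*}
The first description shows that $\q_z$ is a complex Lie subalgebra and that $\q_{\gamma z}=\Ad\rho(\gamma)\,\q_z$. The second shows that it is the common kernel of linear forms that depend holomorphically on $z$.

We will reduce Theorem \ref{main} to the case where the following hold.
\begin{itemize}
\item[(H1)] $\Ad(G)$ lies in the real Zariski closure of $\Ad\rho(\Gamma)$.
\item[(H2)] $G/G^0$ is virtually nilpotent.
\item[(H3)] No nonzero $Y\in\g$ satisfies $Y^rF=0$ for all $F\in\A^\infty$.
\end{itemize}
Call an $\Ad(G)$-invariant subspace of $\g$ a {\em $G$-ideal}. Call it {\em distal} if $G$ acts with bounded image on each of its irreducible subquotients. Under (H1), every $\Gamma$-invariant subspace of $\g$ is a $G$-ideal. Also, if $\Gamma$ acts boundedly on a subquotient then so does $G$, because compact linear groups are real algebraic. The subspace $\g\cap\bigcap_z\q_z$ is $\Gamma$-invariant, so (H1), (H3) and (\ref{lr}) give
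\begin{equation}\label{faithful}
\g\cap\bigcap_{z\in\tilde S}\q_z=0.
\end{equation}

\begin{propo}\label{structure}
Assume {\em (H1)--(H3)}. Then $\g=\h\oplus\g'$, where $\h$ is a semisimple $G$-ideal without compact factors and $\g'$ is a distal $G$-ideal. Let $H$ be the connected subgroup with Lie algebra $\h$.
\begin{enumerate}
\item The subalgebras $p(z)=\q_z\cap\h_\C$ lie in one $H$-orbit $D$ in a Grassmannian of $\h_\C$. This orbit is a bounded symmetric domain with $\Aut(D)^0=\Int(\h)$, and $p:\tilde S\to D$ is holomorphic and equivariant.
\item For each $F\in\A$ there is a function $\Psi$ on $D\times G$, holomorphic in the first variable, such that $F(z,h^{-1}g)=\Psi(hp(z),g)$ for all $z\in\tilde S$, $h\in H$ and $g\in G$.
\end{enumerate}
\end{propo}

The next four lemmas prepare the proof.

\subsection{A Maximum Principle}

\begin{lem}\label{max}
Let $E\in\A$, and let $\chi:G\to\R$ be a continuous homomorphism which is either zero, or nonzero on $\rho(\Gamma)$. There is a sequence $g_i\in G$, with $\chi(g_i)$ bounded above, such that $E(\cdot,g_i)$ converges locally uniformly to a constant of modulus $\|E\|$. In particular, $E=0$ as soon as $E(z,\cdot)=0$ for one $z$.
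\end{lem}
\begin{pf}
As $S$ is K\"ahler, the class $\chi\circ\rho\in H^1(S,\R)$ is represented by the real part of a closed holomorphic $1$-form. So there is a holomorphic function $b$ on $\tilde S$ for which $\beta(z,g)=\chi(g)-\operatorname{Re}b(z)$ is $\Gamma$-invariant. If $\chi=0$ we take $b=0$. Let $m$ be the supremum of $|E|$ on $\{\beta\le1\}$. We claim that $m=\|E\|$.

If not, then $\chi\ne0$, and for small $\varepsilon>0$ we have
$$m':=\sup_{\beta\ge0}|E|e^{-\varepsilon\beta}>m.$$
Choose a maximizing sequence $(z_i,g_i)$ with $z_i\in S_0$. The numbers $\beta(z_i,g_i)$ are bounded, and eventually greater than $1$. After passing to a subsequence, $z_i\to z_\infty$, $\chi(g_i)\to c$ and $E(\cdot,g_i)\to E_\infty$. The holomorphic function $E_\infty e^{-\varepsilon(c-b)}$ has modulus at most $m'$ on the open set $\{\operatorname{Re}b<c\}$. That set contains $z_\infty$, where the modulus is $m'$. So the function is a nonzero constant on $\tilde S$. Since $E_\infty$ is bounded, $\operatorname{Re}b$ is bounded below. This is impossible, as $\chi\circ\rho\neq0$.

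Now choose $(z_i,g_i)$ with $z_i\in S_0$, $\beta(z_i,g_i)\le1$ and $|E(z_i,g_i)|\to\|E\|$. Then $\chi(g_i)$ is bounded above. A limit of the functions $E(\cdot,g_i)$ attains its maximum modulus $\|E\|$ at a point of $S_0$, and so is constant.
\end{pf}

\subsection{Transverse Cauchy--Riemann Equations}

\begin{lem}\label{contract}
Assume {\em (H1)}. If the $G$-ideal $\fa$ is not distal, then $\q_z\cap\fa_\C\ne0$ for every $z$.
\end{lem}
\begin{pf}
Suppose that $\q_z\cap\fa_\C=0$, and let $Y_1,\dots,Y_n$ be an orthonormal basis of $\fa$. There are $F_1,\dots,F_n\in\A^\infty$ such that $E=\det(Y_j^rF_k)\in\A$ does not vanish at $(z,e)$. Let $W$ be an irreducible subquotient of $\fa$ on which $G$ is unbounded. By (H1), $\Gamma$ is also irreducible and unbounded on $W$, and $\chi(g)=\log|\det\Ad_W(g)|$ satisfies the hypothesis of Lemma \ref{max}. Let $g_i$ be the sequence given by that lemma. For each fixed $\gamma\in\Gamma$,
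\begin{equation}\label{near}
|E(z,\gamma g_i)|=|E(\gamma^{-1}z,g_i)|\longrightarrow\|E\|.
\end{equation}

As $\chi(g_i)$ is bounded above, the norms of the operators $T_i=\Ad_W(g_i)^{-1}$ are bounded away from zero. We may assume that $T_i/\|T_i\|\to T\ne0$. The linear forms on $W$ with bounded $\Gamma$-orbit form a proper invariant subspace, which is therefore zero. So the operators $T\Ad_W\rho(\gamma)^{-1}$, $\gamma\in\Gamma$, are unbounded. Given $\delta>0$, we can thus choose $\gamma$ such that $\|\Ad_W(\gamma g_i)^{-1}\|>1/\delta$ for all large $i$. The norm of this operator on $\fa$ is at least its norm on $W$. Hence, for $g=\gamma g_i$ with $i$ large, there is a unit vector $Y\in\fa$ with $|\Ad(g)Y|\le\delta$.

By (b) there is $\omega(\delta)>0$, independent of $g$ and tending to zero with $\delta$, such that
$$|F_k(z,g\exp tY)-F_k(z,g)|\le\omega(\delta),\qquad 0\le t\le1.$$
The second derivative of $F_k(z,g\exp tY)$ in $t$ is bounded independently of $g$ and $Y$, because $F_k\in\A^\infty$. Taylor's formula at $t=\omega(\delta)^{1/2}$ gives $|Y^rF_k(z,g)|\le C\omega(\delta)^{1/2}$ for all $k$. The matrix $(Y_j^rF_k)$ has bounded entries, so $|E(z,g)|\le C'\omega(\delta)^{1/2}$, with $C'$ independent of $\delta$. By (\ref{near}), $\|E\|\le C'\omega(\delta)^{1/2}$ for all small $\delta$. Thus $E=0$, a contradiction.
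\end{pf}

\begin{lem}\label{regular}
Assume {\em (H1)}, and let $\fa$ be a $G$-ideal that is not distal. There are a nonzero $G$-ideal $\fj\subset\fa$ and a constant $C$ such that
\begin{equation}\label{bound}
|Y^\ell F(z,g)|\le C\,|Y|\,\|F\|
\end{equation}
for all $Y\in\fj$, $F\in\A^\infty$, $z\in S_0$ and $g\in G$. If $\fa$ is abelian, then $\fj\subset\q_z$ for all $z$.
\end{lem}
\begin{pf}
Let $\Omega\subset\tilde S$ be the $\Gamma$-invariant open set where $\q_z\cap\fa_\C$ has the smallest dimension. Over $\Omega$ these spaces form a holomorphic vector bundle, which is nonzero by Lemma \ref{contract}. Let $\fj$ be the real span of the real and imaginary parts of all its vectors. This space is $\Gamma$-invariant, so it is a nonzero $G$-ideal.

By (\ref{lr}) it suffices to prove (\ref{bound}) for $g=e$. Let $\|F\|\le1$ and put $\varphi(z,x)=F(z,\exp x)$ for $x\in\fj$. For $Y\in\fj_\C$, the operator $Y^\ell$ is given near $x=0$ by a smooth complex vector field $\tilde Y$ on $\fj$, equal to $Y$ at the origin. We have $\tilde Y\varphi(z,\cdot)=0$ whenever $Y\in\q_z\cap\fj_\C$.

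Let $\eta_0$ be a real linear form on $\fj$ of norm one. By the definition of $\fj$, there are $z_0\in\Omega$ and $Y_0\in\q_{z_0}\cap\fj_\C$ with $\eta_0(Y_0)\ne0$. Extend $Y_0$ to a local section $Y(z)$ of the bundle. Then $|\eta(\tilde Y(z))|$ is bounded away from zero for $z$ in a closed ball $B$ around $z_0$, for $\eta$ in a neighborhood of $\eta_0$, and for $x$ in a neighborhood $U$ of $0$. Finitely many of these neighborhoods of forms cover the unit sphere of $\fj^*$, and we use the same $U$ for all of them. Fix $\psi\in C_c^\infty(U)$ equal to $1$ near $0$. For $|\eta|=1$ and $\lambda\ge1$, consider
$$u(z)=\int_{\fj}\psi(x)\,\varphi(z,x)\,e^{-i\lambda\eta(x)}\,dx.$$

Let $z$ belong to the ball $B$ attached to $\eta$. Then
$$\tilde Y(z)\varphi(z,\cdot)=0,\qquad \tilde Y(z)e^{-i\lambda\eta}=-i\lambda\,\eta(\tilde Y(z))\,e^{-i\lambda\eta}.$$
So an integration by parts gains a factor $1/\lambda$, and replaces $\psi$ by another test function. The new test function does not depend on $F$ or $\lambda$, and its derivatives are bounded uniformly in $z$ and $\eta$. Repeating this $N$ times, we get $|u|\le C_N\lambda^{-N}$ on $B$.

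Now $u$ is holomorphic on all of $\tilde S$, and is bounded there by a constant that depends only on $\psi$. Hadamard's three circles theorem, applied along chains of balls from $B$ to $S_0$, gives $\theta>0$, depending only on $B$ and $S_0$, such that
$$|u|\le C_N'\lambda^{-\theta N}\quad\text{on }S_0.$$
There are only finitely many balls $B$, and $N$ is arbitrary. So the Fourier transform of $\psi\varphi(z,\cdot)$ decays rapidly, uniformly in $z\in S_0$ and in $F$. Fourier inversion bounds the derivative of $\varphi(z,\cdot)$ at $0$, which proves (\ref{bound}).

If $\fa$ is abelian, the fields $\tilde Y$ have constant coefficients. For each $t>0$ the function $\varphi(z,tx)$ then has all the properties of $\varphi$ used above. So $C$ can be replaced by $C/t$, and hence by $0$. Thus $\fj\subset\q_z$ for $z\in S_0$, and for all $z$ by equivariance.
\end{pf}

We will combine (\ref{bound}) with the theorem of Singer and Wermer \cite{sw}: a bounded derivation of a commutative Banach algebra takes its values in the radical. The closure of $\A^\infty$ is an algebra of functions, so its radical is zero. Therefore
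\begin{equation}\label{sw}
\text{a derivation $\delta$ of $\A^\infty$ with $\|\delta F\|\le C\|F\|$ for all $F$ is zero.}
\end{equation}

\subsection{Distal Groups}

\begin{lem}\label{distal}
If $\g$ is distal and $G/G^0$ is virtually nilpotent, then every $F\in\A$ is independent of $z$.
\end{lem}
\begin{pf}
By right translation it is enough to treat $F(\cdot,e)$. So we may assume that $G$ is generated by $G^0$ and $\rho(\Gamma)$. Write $|g|$ for word length with respect to a compact generating set.

We first check that $G$ has polynomial growth. A connected Lie group has polynomial growth if all eigenvalues of its adjoint representation have modulus one \cite{guivarch,jenkins}. This applies to $G^0$. In a suitable basis $\Ad(G)$ is block triangular with orthogonal diagonal blocks, so $\|\Ad g\|$ is bounded by a polynomial in $|g|$. The finitely generated, virtually nilpotent group $G/G^0$ has polynomial growth and a polynomial Dehn function \cite{ghr}. Hence an element $g\in G^0$ with $|g|\le n$ is a product of $n^{O(1)}$ conjugates of elements of a fixed compact subset of $G^0$, the conjugating elements having length $n^{O(1)}$. By the bound on $\Ad$, it lies within distance $n^{O(1)}$ of $e$ for a left invariant Riemannian metric on $G^0$. The ball of radius $n$ in $G$ meets only $n^{O(1)}$ components, so its left Haar measure is $n^{O(1)}$.

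Fix $o\in\tilde S$. The Lyons--Sullivan discretization \cite{ls} gives a probability measure $\mu$ on $\Gamma$, of full support, such that $u(o)=\sum_\gamma\mu(\gamma)u(\gamma o)$ for every bounded harmonic function $u$ on $\tilde S$. It can be chosen with finite first moment \cite{kl}. Holomorphic functions are harmonic for the K\"ahler metric. So $\varphi=F(o,\cdot)$ satisfies $\varphi(g)=\sum_\gamma\mu(\gamma)\varphi(\gamma^{-1}g)$.

Let $\varepsilon>0$. Let $m_0$ be a continuous probability density on $G$ with small compact support around $e$, and put $m_{n+1}=\sum_\gamma\mu(\gamma)\,\gamma m_n$. Here $\gamma$ acts by left translation, and densities refer to left Haar measure. By (b), if the support is small enough, then
\begin{equation}\label{mean}
\Big|\varphi(g)-\int\varphi(y^{-1}g)\,m_n(y)\,dy\Big|\le\varepsilon\qquad\text{for all $n$ and $g$.}
\end{equation}
The entropies $s_n=-\int m_n\log m_n$ are bounded below, since $m_n\le\sup m_0$. For large $d$ the function $(1+|y|)^{-d}$ is integrable on $G$. Comparing $m_n$ with it by Jensen's inequality gives
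$$s_n\le C+d\int\log(1+|y|)\,m_n(y)\,dy=O(\log n).$$
On the other hand, by Pinsker's inequality,
$$s_{n+1}-s_n=\sum_\gamma\mu(\gamma)\int\gamma m_n\log\frac{\gamma m_n}{m_{n+1}}\ \ge\ \frac12\sum_\gamma\mu(\gamma)\,\|\gamma m_n-m_{n+1}\|_1^2.$$
So, along a subsequence, $\|\gamma m_n-m_{n+1}\|_1\to0$ for every $\gamma$. Together with (\ref{mean}) this gives $|\varphi(\gamma^{-1}g)-\varphi(g)|\le2\varepsilon$. Thus $F(\gamma o,g)=F(o,g)$. As $o$ is arbitrary, $F(\cdot,g)$ descends to the compact manifold $S$, and is constant.
\end{pf}

\subsection{Proposition \ref{structure}}

{\em Step 1: the radical is distal.} By Lemma \ref{regular} and (\ref{faithful}), every abelian $G$-ideal is distal. Suppose that the radical $\mathfrak{r}$ of $\g$ is not distal, and let $\fj\subset\mathfrak{r}$ be given by Lemma \ref{regular}. A minimal nonzero $G$-ideal $V\subset\fj$ is abelian and irreducible, so $G$ acts boundedly on it. For $Y\in V$ we have $Y^rF(z,g)=(\Ad(g)Y)^\ell F(z,g)$. Then (\ref{bound}) gives $\|Y^rF\|\le C\|F\|$, and $Y^r=0$ by (\ref{sw}). This contradicts (H3).

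Let $\h$ be the sum of the noncompact simple factors of a Levi subalgebra. It acts on each irreducible subquotient of $\mathfrak{r}$ through a compact Lie algebra, hence trivially. By complete reducibility it centralizes $\mathfrak{r}$. So $\h$ is the sum of the noncompact simple ideals of $\g$, and $\g=\h\oplus\g'$, where $\g'$ is the centralizer of $\h$. Both summands are $G$-ideals. The second is distal, because $\g'/\mathfrak{r}$ is compact semisimple. Lemma \ref{regular}, applied to each minimal $G$-ideal in $\h$, shows that (\ref{bound}) holds for all $Y\in\h$.

Let $G^\flat$ be the open subgroup of elements that act on $\h$ by inner automorphisms. It has finite index in $G$. Put $\Gamma^\flat=\rho^{-1}(G^\flat)$ and $S^\flat=\Gamma^\flat\backslash\tilde S$. In Steps 2 to 4 we fix $z$ and write $\q=\q_z\cap\h_\C$.

\medskip
{\em Step 2: $\q$ contains a Borel subalgebra of $\h_\C$.} Let $\kappa$ be the Killing form of $\h_\C$. For $F\in\A^\infty$ define $\nabla F:\tilde S\times G\to\h_\C$ by $\kappa(\nabla F,Y)=Y^rF$ for $Y\in\h_\C$. Its coordinates belong to $\A^\infty$. By (\ref{lr}) and (\ref{bound}),
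$$|\Ad(g)\nabla F(\cdot,g)|\le C\|F\|\quad\text{on }S_0.$$
Fix $F$ and $k\ge2$. The formula
$$\delta F'=\operatorname{tr}\big(\ad\nabla F'\,(\ad\nabla F)^{k-1}\big)$$
defines a derivation of $\A^\infty$. The trace does not change if the automorphism $\Ad(g)$ is applied to both gradients. So $\|\delta F'\|\le C\|F'\|$, and $\delta=0$ by (\ref{sw}).

Consider the complex vector space $\mathfrak{u}=\{\nabla F(z,e):F\in\A^\infty\}$. By definition, its orthogonal with respect to $\kappa$ is $\q$. Taking $F'=F$ above shows that its elements are nilpotent. Taking $k=2$ shows that it is isotropic, so that $\mathfrak{u}\subset\q$. The invariance of $\kappa$ gives $[\q,\mathfrak{u}]\subset\mathfrak{u}$. Thus $\mathfrak{u}$ is a subalgebra consisting of nilpotent elements. It therefore lies in $[\mathfrak{b},\mathfrak{b}]$ for some Borel subalgebra $\mathfrak{b}$, and $\q\supset[\mathfrak{b},\mathfrak{b}]^\perp=\mathfrak{b}$.

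\medskip
{\em Step 3: $\q$ contains no nonzero $A\in\h$ with $\ad A$ diagonalizable over $\R$.} If it did, each $F(z,\cdot)$ would be invariant under left translation by $a_t=\exp tA$. Let $U\in\h$ satisfy $[A,U]=\lambda U$ with $\lambda\ne0$. Then
$$F(z,\exp(U)g)-F(z,g)=F(z,\exp(e^{\lambda t}U)a_tg)-F(z,a_tg).$$
By (b), the right side tends to zero as $\lambda t\to-\infty$. So $\q$ contains all such $U$, and hence the subalgebra $\h_1$ that they generate. This subalgebra is a nonzero ideal of $\h$, so it is normalized by $G^\flat$. For $Y\in\h_1$, the function $Y^rF$ therefore vanishes on $\{z\}\times G^\flat$. By Lemma \ref{max}, applied to $S^\flat$ and $G^\flat$ with $\chi=0$, it vanishes on $\tilde S\times G^\flat$. Then $\h_1\subset\q_{z'}$ for all $z'$, contrary to (\ref{faithful}).

\medskip
{\em Step 4: the period map.} Any two Borel subalgebras have a Cartan subalgebra in common. So $\q\cap\bar\q=(\q\cap\h)_\C$ contains a Cartan subalgebra of $\h_\C$. It follows that a Cartan subalgebra $\mathfrak{c}$ of $\q\cap\h$ is one of $\h$. Choose a Cartan decomposition $\h=\fk\oplus\fp$ whose involution preserves $\mathfrak{c}$. By Step 3 we have $\q\cap\fp=0$, so $\mathfrak{c}\subset\fk$. Each root space of $\mathfrak{c}_\C$ then lies in $\fk_\C$ or in $\fp_\C$, and complex conjugation exchanges opposite root spaces. The parabolic subalgebra $\q$ contains $\mathfrak{c}_\C$ and the root spaces of some positive system. Hence $\q+\bar\q=\h_\C$, and $\q$ contains a Borel subalgebra of $\fk_\C$.

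Let $K'$ be the simply connected compact group with Lie algebra $[\fk,\fk]$. The function $k\mapsto F(z,kg)$ on $K'$ is annihilated by the right invariant fields of a Borel subalgebra. A nontrivial irreducible representation of $K'$ has no nonzero vector annihilated by a Borel subalgebra. By the Peter--Weyl theorem the function is constant. The center of $\fk$ lies in $\mathfrak{c}$, so we conclude that $\fk\subset\q$. Consequently
\begin{equation}\label{herm}
\q=\fk_\C\oplus\fp^-,\qquad\fp_\C=\fp^-\oplus\overline{\fp^-},\qquad\text{where }\fp^-=\q\cap\fp_\C.
\end{equation}

A subalgebra of the form (\ref{herm}) is the same thing as a point of the symmetric space of $\h$ together with an invariant complex structure on that space. The $H$-orbit of such a subalgebra is open in the corresponding flag manifold of $\h_\C$. It is the Borel embedding of a bounded symmetric domain whose connected automorphism group is $\Int(\h)$ \cite[Ch.~VIII]{helgason}. There are finitely many of these orbits, and each is open in their union.

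By (\ref{herm}), the dimension of $p(z)=\q_z\cap\h_\C$ does not depend on $z$. So $p$ is a holomorphic map into a Grassmannian. As $\tilde S$ is connected, its image lies in one orbit $D$. This proves part 1.

\medskip
{\em Step 5: the factorization.} By taking bounded pointwise limits, we may assume that $F\in\A^\infty$. The stabilizer of $p(z)$ in $H$ is connected, since $D$ is simply connected. Its Lie algebra is contained in $\q_z$. So the formula
$$\Psi(z,hp(z),g)=F(z,h^{-1}g),\qquad h\in H,$$
defines a bounded smooth function $\Psi(z,w,g)$ on $\tilde S\times D\times G$. The function $h\mapsto F(z,h^{-1}g)$ is annihilated by the left invariant fields that belong to $p(z)$. This says exactly that $\Psi$ is holomorphic in $w$. For fixed $h$, both $hp(z)$ and $F(z,h^{-1}g)$ are holomorphic in $z$. By the chain rule, $\Psi$ is holomorphic in $z$ as well. Finally, the definition gives
\begin{equation}\label{inv}
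\Psi(z,hw,hg)=\Psi(z,w,g)=\Psi(\gamma z,\gamma w,\gamma g),\qquad h\in H,\ \gamma\in\Gamma.
\end{equation}
It remains to show that $\Psi$ does not depend on $z$.

Let $Q$ be the centralizer of $H$ in $G$. Its Lie algebra is $\g'$, it acts trivially on $D$, and $G^\flat=HQ$. The intersection $H\cap Q$ is the center of $H$. Let $G'$ be the quotient of $Q$ by the closure of this center. The Lie algebra of $G'$ is distal. Since $G^0=HQ^0$, the group of components of $G'$ is a quotient of $G^\flat/G^0$, and so is virtually nilpotent. For $\gamma\in\Gamma^\flat$ write $\rho(\gamma)=h_\gamma c_\gamma$, with $h_\gamma\in H$ and $c_\gamma\in Q$. Then $\gamma\mapsto c_\gamma$ defines a homomorphism $\Gamma^\flat\to G'$.

Fix $w\in D$ and put $F'(z,c)=\Psi(z,w,c)$ for $c\in Q$. By (\ref{inv}), $F'$ descends to $\tilde S\times G'$, and
$$F'(\gamma z,c_\gamma c)=\Psi(\gamma z,h_\gamma w,h_\gamma c_\gamma c)=\Psi(\gamma z,\gamma w,\gamma c)=F'(z,c).$$
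It satisfies (b), because $F$ does and $Q$ commutes with $H$. So $F'$ belongs to the algebra $\A(G')$ over $S^\flat$. By Lemma \ref{distal}, $\Psi(z,w,e)$ is independent of $z$. Replacing $F$ by $R_gF$ gives the same conclusion for $\Psi(z,w,g)$. This proves part 2. \hfill$\square$

\medskip
The K\"ahler condition was used only in Lemma \ref{max} with $\chi\ne0$, and in Lemma \ref{distal}. If $G$ is connected and semisimple without compact factors, then $\chi=0$ and $G'$ is trivial. This justifies the remark at the end of \S1.4.

\subsection{Theorem \ref{main}}

Let $Z$ be the real Zariski closure of $\Ad\rho(\Gamma)$ in $GL(\g)$, with Lie algebra $\mathfrak{z}$, and put $G_1=\Ad^{-1}(Z)$. This is a closed subgroup of $G$ containing $\rho(\Gamma)$. Its Lie algebra $\g_1=\{Y:\ad Y\in\mathfrak{z}\}$ is $Z$-invariant. Restricting $Z$ to $\g_1$ shows that $G_1$ satisfies (H1).

We next check (H2). As $G$ has finitely many components, $\mathfrak{z}$ lies in the algebraic hull of $\ad\g$. A linear Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{borel}. So $[\mathfrak{z},\mathfrak{z}]\subset\mathfrak{z}\cap\ad\g=\ad\g_1$. Let $Z^0$ be the identity component of $Z$ in the usual topology. It has finite index in $Z$, and its commutators lie in $\Ad(G_1^0)$. The subgroup $G_2=G^0\cap\Ad^{-1}(Z^0)$ has finite index in $G_1$. Its commutators lie in the product of $G_1^0$ with the center of $G^0$. Hence $G_2/G_1^0$ is nilpotent.

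Let $N$ be the kernel of the action $R$ of $G_1$ on $\A(G_1)$. It is a closed normal subgroup, and $\A(G_1)=\A(G_1/N)$. The group $G_1/N$ inherits (H1) and (H2). It satisfies (H3), because $\A^\infty$ is pointwise dense in $\A$. Apply Proposition \ref{structure} to it, obtaining $H$, $D$ and $p$. Let $H_1$ be the preimage of $H$ in $G_1$, and let $L$ be the closure of the group $H_1\rho(\Gamma)$. The adjoint action of $L$ on $\h$ preserves $D$, and its image contains $\Aut(D)^0$.

Suppose that the projection of $p$ to an irreducible factor of $D$ were constant. Then a subgroup of finite index in $\Gamma$ would act boundedly on a simple ideal of $\h$. This contradicts (H1).

Now let $f$ be leafwise holomorphic on $M_\rho(X)$. Apply part 2 of the proposition to $F_x\in\A(G_1)$, for each $x\in X$, and evaluate at $g=e$. We obtain a function $\Phi$ on $D\times X$, holomorphic in the first variable, with
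\begin{equation}\label{Phi}
\Phi(hp(z),x)=f(z,h^{-1}x)\qquad\text{for all }z\in\tilde S,\ h\in H_1,\ x\in X.
\end{equation}
The orbit map $h\mapsto hp(z)$ has continuous local sections, so $\Phi$ is continuous. By (\ref{Phi}) it is invariant under $H_1$ and under $\Gamma$, and hence under $L$. Conversely, every $\Phi$ as in the theorem defines a leafwise holomorphic $f$, and is recovered from $f$ by (\ref{Phi}). This establishes the bijection.

For the last assertion, let $T_w\subset T_wD$ be the common kernel of the differentials at $w$ of the functions $\Phi(\cdot,x)$, $x\in X$. The distribution $T$ is invariant under $\Aut(D)^0$. The isotropy representations of the irreducible factors of $D$ are irreducible and pairwise inequivalent. So $T$ is the sum of the tangent bundles of some of these factors. If $f$ is leafwise constant, then $T$ contains the image of $dp$. That image projects nontrivially to every factor, so $T=TD$ and $\Phi$ is independent of $w$. The converse is clear. \hfill$\square$

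\subsection{Theorem \ref{char} and Corollary \ref{psl}}

Under the hypothesis of Theorem \ref{char}, we have $G_1=G$ in the preceding proof. As $G$ is connected, its image in the automorphism group of $\h$ is $\Int(\h)=\Aut(D)^0$. If some $M_\rho(X)$ is not plain, then $D$ is not a point, and projection to an irreducible factor gives condition 2. Conversely, assume condition 2. By Zariski density $\Gamma$ has no fixed point in $D$, so the equivariant map is not constant. Then $M_\rho(X_D)$ is not plain.

For the corollary, suppose that some $M_\rho(X)$ is not plain. Theorem \ref{main} forces $L=PSL(2,\R)$, and $D$ is the hyperbolic plane with one of its two invariant complex structures. After conjugating $\rho$ in $PGL(2,\R)$, we get a nonconstant equivariant holomorphic map $p:\tilde S\to\mathbb{H}$. Such maps are precisely the developing maps of branched conformal hyperbolic metrics on $S$. Conversely, given $p$, the fiber $X_{\mathbb{H}}$ gives a bundle that is not plain. If $\rho$ is discrete and faithful, then $p$ descends to a nonconstant holomorphic map between compact Riemann surfaces of the same genus $g\ge2$. Such a map is an isomorphism. \hfill$\square$

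\subsection{Corollaries \ref{lowdim} and \ref{linear}}

Suppose that $M_\rho(X)$ is not plain. By Theorem \ref{main}, some $\varphi=\Phi(\cdot,x)$ is nonconstant. Let $J$ be the stabilizer of $\varphi$ in $\Aut(D)^0$. The stabilizer of $x$ in $L$ preserves $\varphi$, so the orbit $Lx$ has dimension at least the codimension of $J$. Choose $w\in D$ with $d\varphi(w)\ne0$. The orbit $Jw$ lies in a level set of $\varphi$, so it has real codimension at least two. The isotropy group of $w$ in $\Aut(D)^0$ contains a circle that acts on $T_wD$ by scalars. This circle does not preserve $d\varphi(w)$, so $J$ meets the isotropy group in codimension at least one. Hence $J$ has codimension at least three. This proves Corollary \ref{lowdim}.

Now let $G=GL(n,\R)$, and let $X$ be the sphere of rays $[v]$ in $\R^n$. Each irreducible factor of $D$ contains a totally geodesic holomorphic disc, which is an orbit of a subgroup with Lie algebra $\mathfrak{sl}(2,\R)$. By Levi's theorem this subalgebra lifts to the Lie algebra of $L$. As $L$ is linear, the lift integrates to a homomorphism $SL(2,\R)\to L$. In view of the distribution $T$ considered above, it suffices to prove that $\Phi$ is constant along these discs. So we may assume that $D=\mathbb{H}$, that $SL(2,\R)$ acts linearly on $\R^n$, and that $\Phi$ is invariant under $SL(2,\R)$.

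Put $a_y=\left(\begin{smallmatrix}y^{1/2}&0\\0&y^{-1/2}\end{smallmatrix}\right)$ and $n_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Let $m$ be the largest weight of the representation, and let $\pi$ be the projection onto its weight space $W$ along the other weight spaces. For $v\in\R^n$, the function $P_v(t)=\pi(n_{-t}v)$ is a $W$-valued polynomial of degree at most $m$. Every such polynomial arises in this way. If $P_v(t)\ne0$, then
$$\Phi(t+iy,[v])=\Phi(i,[a_y^{-1}n_{-t}v])\longrightarrow\Phi(i,[P_v(t)])\qquad\text{as }y\to0.$$
So if $P_v\ne0$, the function $u(t)=\Phi(i,[P_v(t)])$ is the boundary value of the bounded holomorphic function $\Phi(\cdot,[v])$ on $\mathbb{H}$. But $P_v(-t)=P_{v'}(t)$ for some $v'$. So $u(-t)$ is also the boundary value of a bounded holomorphic function on $\mathbb{H}$. Then $u$ extends to a bounded entire function, and is constant. Thus $\Phi(\cdot,[v])$ is constant for a dense set of $v$, and by continuity for all $v$.

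Finally, real and complex projective spaces are equivariant quotients of spheres of rays, and plainness passes to such quotients. This proves Corollary \ref{linear}. \hfill$\square$

\end{document}
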